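# The last free point: a short proof of Ishii's theorem on minimal log discrepancies of smooth surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii proved that the minimal log discrepancy of a multiideal on a smooth surface, in any characteristic, is computed by a divisor whose discrepancy is bounded in terms of the exponents. She also proved that it equals the minimal log discrepancy of a monomial multiideal. We deduce both statements from one computation at the last free point of a sequence of point blow-ups. The proof uses only the basic formulas for blowing up a smooth surface, and it gives an explicit bound.

## 1. Introduction

Let $A$ be a smooth surface over an algebraically closed field $k$ of any characteristic, and let $0\in A$ be a closed point. Let $\mathfrak a^e=\mathfrak a_1^{e_1}\cdots\mathfrak a_s^{e_s}$, where the $\mathfrak a_\nu$ are nonzero coherent ideals and the $e_\nu$ are positive real numbers. A *divisor over $0$* is a prime divisor $E$ over $A$ with centre $0$. Write $k_E$ for its coefficient in the relative canonical divisor, and put

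$$a(E)=k_E+1-\sum_\nu e_\nu\operatorname{ord}_E\mathfrak a_\nu,\qquad \operatorname{mld}(0;A,\mathfrak a^e)=\inf_E a(E).$$

If $a(E)<0$ for some $E$, then the mld is $-\infty$. Indeed, blow up a general point of $E$, and then repeatedly the intersection of $E$ with the newest curve. The $p$-th new curve has log discrepancy at most $p\,a(E)+1$. As usual, $E$ *computes* the mld if $a(E)$ equals the mld or is negative.

The set $\Lambda=\sum_\nu\mathbb Z_{\ge0}\,e_\nu$ has finitely many elements in each bounded interval. Define positive constants, depending only on $e$, by

$$\varepsilon=\min_\nu e_\nu,\qquad 1+\gamma=\min\{\lambda\in\Lambda:\lambda>1\},\qquad N=\max\Big\{2,\ \frac1\varepsilon\Big(\frac1\gamma+5\Big)\Big\}.$$

**Theorem.**

**(i)** *Some divisor $E$ over $0$ with $k_E+1\le N$ computes $\operatorname{mld}(0;A,\mathfrak a^e)$.*

**(ii)** *There is a monomial multiideal $\mathfrak a_*^e$ on $\mathbb A^2_k$ such that*

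$$\operatorname{mld}(0;A,\mathfrak a^e)=\operatorname{mld}(0;\mathbb A^2_k,\mathfrak a_*^e)=\operatorname{mld}(0;\mathbb A^2_{\mathbb C},\widetilde{\mathfrak a}_*^e),$$

*where each $\widetilde{\mathfrak a}_{*\nu}$ is generated by the same monomials as $\mathfrak a_{*\nu}$.*

This is Ishii's theorem [I1, Theorem 1.4], with the explicit value $\ell_e=\lfloor N\rfloor-1$ for her constant.

### Previous results

Alexeev [A] proved boundedness for log canonical surface pairs with an $\mathbb R$-divisor as boundary; see [CH, Appendix B]. Mustață and Nakamura [MN] proved it for multiideals on klt surfaces in characteristic $0$. Their treatment of the non-log-canonical case uses generic limits and the ACC for log canonical thresholds.

Ishii's proof has two independent parts.

- The first reduces to monomial ideals by Kawakita's theorem [K2] that the mld is computed by a weighted blow-up. This uses inversion of adjunction, which in positive characteristic she takes from the jet-theoretic work [IR].
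- The second is boundedness for monomial ideals [MN, Theorem 5.1], which uses Kawakita's discreteness theorem [K1].

There are two later effective results. Han and Luo [HL] analyse dual graphs and treat log canonical pairs with $\mathbb R$-divisors in any characteristic, also on singular surfaces. On a smooth surface their bound is $2^{\lfloor 1+32/\gamma^2+1/\gamma\rfloor}$. B. Chen [C] starts from Ishii's reduction and, by a case analysis of Newton polygons, obtains

$$k_E+1\le\Big\lfloor\frac{\gamma+1}{\varepsilon\gamma}\Big\rfloor+\Big\lceil\frac{\gamma+1}{\varepsilon}\Big\rceil+1 .$$

For the single exponent $1/d$ this is $d^2+2d+2$, and it is attained.

### What is new

The contribution is the proof. A single argument, the Proposition in Section 3, shows that a suitable computing divisor is both monomial and bounded. It treats the log canonical and non-log-canonical cases together. It uses none of the results above, and it needs no inversion of adjunction, log resolution, dual graphs or Newton polygons. We do not improve Chen's bound: for the exponent $1/d$ we get $N=d^2+5d$, which has the same leading term.

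Three ideas come from earlier work.

- Studying the blow-up sequence of a computing divisor goes back to [A] and [MN].
- Comparing $E$ with an earlier divisor, to force a large intersection number on the latter, is Kawakita's idea [K2]; see also [I2, §5].
- The estimate $j\le1/\gamma$ in Step 3 is as in [HL].

The simplification comes from making the comparison at the *last free point*. There $E$ is automatically monomial, so inversion of adjunction is replaced by looking at one term of a power series.

## 2. Standard facts on blow-ups

We use the formulas for a point blow-up of a smooth surface [H, V.3] and the projection formula. *Coordinates* at a point are a regular system of parameters.

### 2.1. Monomial divisors

Let $x,y$ be coordinates at a point $P$ of a smooth surface. For coprime positive integers $p,q$, put

$$w_{p,q}\Big(\sum c_{\alpha\beta}x^\alpha y^\beta\Big)=\min\{p\alpha+q\beta: c_{\alpha\beta}\ne0\}.$$

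Thus $w_{1,1}$ is the order along the exceptional curve of the blow-up of $P$. In the chart $y=xy'$, distinct monomials remain distinct, and weights $(p,q)$ on $(x,y')$ give weights $(p,p+q)$ on $(x,y)$. The form $\omega=\frac{dx}{x}\wedge\frac{dy}{y}$ becomes $\frac{dx}{x}\wedge\frac{dy'}{y'}$. The other chart is symmetric.

By Euclid's algorithm, the $w_{p,q}$ are therefore exactly the valuations of the divisors obtained by blowing up $P$ and afterwards only nodes of the reduced total transform of $\{xy=0\}$. We denote these divisors by $F_{p,q}$ and call them *monomial* in $x,y$.

The form $\omega$ has a simple pole along $F_{p,q}$. It has at most a simple pole along any divisor $G$ over $P$, as one sees by writing $x$ and $y$ as units times powers of a local equation of $G$. Hence

$$k_{F_{p,q}}+1=p+q,\qquad k_G+1\ge\operatorname{ord}_Gx+\operatorname{ord}_Gy. \tag{1}$$

### 2.2. The tower of a divisor

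Given a divisor $E$ over $0$, blow up its centre repeatedly until the centre is a curve. The process stops because the discrepancy of $E$ over the current surface is a nonnegative integer that drops at each step. This gives the *tower* of $E$,

$$A_n\to\cdots\to A_1\to A_0=A .$$

Here $A_i\to A_{i-1}$ is the blow-up of a point $P_i$, with exceptional curve $E_i$. We have $P_1=0$ and $E_n=E$. Strict transforms of the $E_i$ keep their names, and we write $a_i=a(E_i)$.

For $i\ge2$, the point $P_i$ lies on $E_{i-1}$. It is *free* if it lies on no other exceptional curve. Otherwise $P_i=E_{i-1}\cap E_h$ for a unique $h<i-1$, and $P_i$ is a *satellite* point.

Choose $f_\nu\in\mathfrak a_\nu\mathcal O_{A,0}$ with $\operatorname{ord}_{E_i}f_\nu=\operatorname{ord}_{E_i}\mathfrak a_\nu$ for all $i\le n$. A general $k$-linear combination of generators will do, since we only have to avoid finitely many proper linear subspaces. Shrink $A$ and put $B=\sum e_\nu\operatorname{div}f_\nu$, so that $a_i=k_{E_i}+1-\operatorname{ord}_{E_i}B$. Let $B_i$ be the strict transform of $B$ on $A_i$, and set

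$$m_i=\operatorname{mult}_{P_i}B_{i-1}=B_i\cdot E_i\in\Lambda .$$

The blow-up formulas give

$$a_1=2-m_1,\qquad
a_i=\begin{cases}a_{i-1}+1-m_i&\text{if $P_i$ is free,}\\ a_{i-1}+a_h-m_i&\text{if }P_i=E_{i-1}\cap E_h.\end{cases} \tag{2}$$

Writing $\mathfrak m_P$ for the maximal ideal of $P$, we also have

$$m_h\ \ge\ \operatorname{ord}_{E_i}(\mathfrak m_{P_h})\,m_i\ \ge\ m_i\qquad\text{for }h\le i. \tag{3}$$

To see this, take a smooth curve germ $L$ through $P_h$ that is not tangent to $B_{h-1}$, and let $\pi\colon A_i\to A_{h-1}$ be the projection. The effective divisors $B_i$ and $\pi^*L$ have no common component. The projection formula over $P_h$ gives

$$m_h=(B_{h-1}\cdot L)_{P_h}=B_i\cdot\pi^*L\ \ge\ \operatorname{ord}_{E_i}(L)\,(B_i\cdot E_i)\ \ge\ \operatorname{ord}_{E_i}(\mathfrak m_{P_h})\,m_i .$$

## 3. The proof

Call a divisor $E=E_n$ over $0$ a *record* if its tower satisfies

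$$a_i\ge0\quad\text{and}\quad a_i>a_n\qquad\text{for all }i<n .$$

There is no condition on the sign of $a_n$.

**Proposition.** *Every record $E$ is monomial in suitable coordinates at $0$ and satisfies $k_E+1\le N$.*

*Proof.* If $n=1$, then $E=F_{1,1}$ and $k_E+1=2$. Assume $n\ge2$. Then $a_1\ge0$, so $m_1\le2$. The point $P_2$ is free. Let $P_{j+1}$ be the last free point of the tower, so that $1\le j<n$.

**Step 1: $m_j>1$.** Let $t,z$ be any coordinates at $P_{j+1}$ with $E_j=\{t=0\}$. No other exceptional curve passes through $P_{j+1}$, and every later centre is a satellite point. So every later centre is the intersection of two of the curves $E_j,E_{j+1},\dots$, and is thus a node of the total transform of $\{tz=0\}$. By §2.1, $E$ is monomial in $t,z$, say with weights $(p,r)$.

We have $r\le p$. Otherwise the next centre would be the point where $E_{j+1}$ meets the strict transform of $\{z=0\}$, and that point is free.

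Near $P_{j+1}$ we have $K_{A_j/A}=k_{E_j}E_j$, and $B$ pulls back to $B_j+(\operatorname{ord}_{E_j}B)E_j$. By (1), $k_E+1=p+r+p\,k_{E_j}$. Therefore

$$a_n=p\,a_j+r-\operatorname{ord}_EB_j .$$

If a curve $\{g=0\}$ meets $E_j$ at $P_{j+1}$ with intersection multiplicity $\mu$, then $z^\mu$ occurs in $g$, so $\operatorname{ord}_Eg\le r\mu$. Applying this to the components of $B_j$ gives $\operatorname{ord}_EB_j\le r(B_j\cdot E_j)=r\,m_j$. Hence

$$r(m_j-1)\ \ge\ p\,a_j-a_n\ \ge\ a_j-a_n\ >\ 0 .$$

**Step 2: $E$ is monomial at $0$.** Suppose that $P_i$ is a satellite point for some $i\le j$. Every element of $\mathfrak m_0$ vanishes on both exceptional curves through $P_i$, so $\operatorname{ord}_{E_i}\mathfrak m_0\ge2$. By (3) and Step 1,

$$2\ge m_1\ge2m_i\ge2m_j>2,$$

which is absurd. Thus $P_2,\dots,P_{j+1}$ are all free.

Choose coordinates $x,y$ at $0$ such that $P_2$ is not on the strict transform of $\{x=0\}$. We adjust $y$ inductively. Suppose that $i\le j$ and that $x,\ y/x^{i-1}$ are coordinates at $P_i$, with $E_{i-1}=\{x=0\}$ if $i\ge2$. The point $P_{i+1}$ is not on the strict transform of $\{x=0\}$: this holds by choice if $i=1$, and because $P_{i+1}$ is free if $i\ge2$. So for some $c\in k$, the functions $x,\ y/x^i-c$ are coordinates at $P_{i+1}$, with $E_i=\{x=0\}$. Replace $y$ by $y-cx^i$ and continue.

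In the end we may take $(t,z)=(x,\,y/x^j)$ in Step 1. Since $x^\alpha y^\beta=t^{\alpha+j\beta}z^\beta$, we get

$$E=F_{p,\;jp+r}\quad\text{in the coordinates }x,y .$$

**Step 3: the bound.** As $P_2,\dots,P_j$ are free, (2) and (3) give

$$0\le a_j=1+j-(m_1+\dots+m_j)\le1+j-j\,m_j .$$

So $j\,m_j\le j+1$. Step 1 gives $m_j\ge1+\gamma$, and therefore $j\le1/\gamma$.

Next, $m_n\ne0$, since otherwise (2) would give $a_n\ge a_{n-1}$. Hence $m_n\ge\varepsilon$. The ideal $\mathfrak m_{P_j}$ pulls back to $(t)$ at $P_{j+1}$, so $\operatorname{ord}_E\mathfrak m_{P_j}=p$. By (3), $p\,\varepsilon\le m_j\le2$. Altogether,

$$k_E+1=(j+1)p+r\ \le\ (j+2)p\ \le\ \frac{j\,m_j+2m_j}{\varepsilon}\ \le\ \frac{j+5}{\varepsilon}\ \le\ N.\qquad\square$$

### Proof of Theorem (i)

Suppose that $a(F)<0$ for some divisor $F$ over $0$. The first divisor $E$ in the tower of $F$ with $a(E)<0$ is a record, and it computes the mld.

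Now suppose that $a(F)\ge0$ for all $F$. In the tower of any $F$, the first divisor at which $a$ attains its minimum on that tower is a record. So the mld is the infimum of $a$ over all records. By the Proposition, the values of $a$ on records lie in the finite set

$$\{M-\lambda:\ M\in\mathbb Z,\ 2\le M\le N,\ \lambda\in\Lambda,\ \lambda\le M\}. \tag{4}$$

The infimum is therefore attained by a record $E$.

In both cases a record $E$ computes the mld, and $k_E+1\le N$ by the Proposition. $\square$

### Proof of Theorem (ii)

Let $E$ be a record computing the mld, and let $x,y$ be coordinates at $0$ in which $E$ is monomial. As in [I1], let $S_\nu$ be the set of monomials that occur in the expansions in $k[[x,y]]$ of elements of $\mathfrak a_\nu\mathcal O_{A,0}$. For $K=k$ or $K=\mathbb C$, let $\mathfrak b_\nu\subset K[x,y]$ be the ideal generated by $S_\nu$. Write $a_K$ for log discrepancies with respect to $(\mathbb A^2_K,\mathfrak b^e)$.

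Let $G$ be a divisor over $0\in\mathbb A^2_K$. Write $(\operatorname{ord}_Gx,\operatorname{ord}_Gy)=d\,(p,q)$, with $d\ge1$ and $p,q$ coprime. The order of an ideal is the least order of a generator, so $\operatorname{ord}_G\mathfrak b_\nu=d\,w_{p,q}(\mathfrak a_\nu)$. By (1),

$$a_K(G)\ \ge\ d\cdot a(F_{p,q}), \tag{5}$$

where the right side is computed on $A$. If $G$ is monomial in $x,y$, then $d=1$ and equality holds. In particular, $a_K$ takes the value $a(E)$.

If $a(E)<0$, both minimal log discrepancies are therefore $-\infty$. Otherwise $a(F_{p,q})\ge a(E)\ge0$ for all $(p,q)$, and (5) shows that $a(E)$ is the least value of $a_K$. In either case

$$\operatorname{mld}(0;\mathbb A^2_K,\mathfrak b^e)=\operatorname{mld}(0;A,\mathfrak a^e).$$

Taking $K=k$ and $K=\mathbb C$ gives $\mathfrak a_*^e$ and $\widetilde{\mathfrak a}_*^e$. $\square$

## 4. Complements

Nothing in this section is needed for the Theorem.

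**An example.** Take $\mathfrak a^e=(y^3-x^7)^{1/2}$ and $E=F_{3,7}$. The tower is as follows.

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $P_i$ | $0$ | free | free | $E_3\cap E_2$ | $E_4\cap E_2$ |
| $m_i$ | $3/2$ | $3/2$ | $1/2$ | $1/2$ | $1/2$ |
| $a_i$ | $1/2$ | $0$ | $1/2$ | $0$ | $-1/2$ |

So $E$ is a record, with $j=2$ and $(p,r)=(3,1)$. Here $\varepsilon=\gamma=1/2$, and the estimates $j\le1/\gamma$ and $p\varepsilon\le m_j$ are both equalities.

The argument also recovers the following known results directly in every characteristic.

**Finiteness and ACC** (see [I1]). For fixed $e$, the mld is $-\infty$ or lies in the finite set (4).

Now let the exponents range over a nonempty set $J\subset\mathbb R_{>0}$ satisfying the descending chain condition (DCC). The set $\Lambda_J$ of finite sums of elements of $J$ also satisfies the DCC, because a bounded sum has boundedly many terms. Thus $\varepsilon$ and $\gamma$ have positive lower bounds, and $N$ has an upper bound, depending only on $J$. The nonnegative mlds therefore lie in a finite union of sets $M-\Lambda_J$, so they satisfy the ascending chain condition.

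**Kawakita's theorem** ([K2]; [I1] in positive characteristic). *If the mld is nonnegative, then every divisor computing it is monomial in suitable coordinates, that is, it is obtained by a weighted blow-up.*

Indeed, the tower of such a divisor has $a_i\ge a_n\ge0$ for all $i$. We may assume $n\ge2$. Step 1 then gives $m_j\ge1$, so $m_h\ge1$ for all $h\le j$. Suppose that the first satellite point $P_i$ has $i\le j$. As in Step 2, $m_1\ge2m_i\ge2$. By (2) we get $a_h\le0$ for all $h<i$, and then $a_i\le-m_i<0$, a contradiction. So $P_2,\dots,P_{j+1}$ are free, and the rest of Step 2 applies unchanged.
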